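\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[a4paper,margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cora}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\<{\langle}
\def\>{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathscr M}
\newcommand{\Orb}{\mathscr O}
\newcommand{\zero}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\newcommand{\conv}{\mathop{\mbox{\Large$*$}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{\bf Time inhomogeneous Skew Convolution Equations\\ without Continuity Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
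\maketitle

\begin{abstract}
Given an evolution family $(U(t,s))_{t\ge s}$ on a real separable Banach space, the time inhomogeneous generalized Mehler semigroups correspond to the families of probability measures with
\[
\mu_{t,s}=\mu_{t,r}*\bigl(\mu_{r,s}\circ U(t,r)^{-1}\bigr),\quad t\ge r\ge s.
\]
Ouyang and R\"ockner proved that on a Hilbert space these measures are infinitely divisible if they are weakly continuous on the diagonal. We treat arbitrary solutions. Each one is the convolution of an infinitely divisible solution which is weakly continuous in $s$ and a solution made of countably many fixed jumps, and the factors are unique up to translation. Hence a solution is infinitely divisible if and only if its fixed jumps are. On Hilbert spaces we find a necessary and sufficient condition for a spectral representation with Bochner integrable drift. We also construct a continuous time homogeneous solution none of whose translates has a spectral representation. Finally we classify the evolution systems of measures, with no moment or divisibility assumption, and determine the evolution families for which shift compactness guarantees their existence.
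\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $E$ is a real separable Banach space with norm $|\cdot|$, dual $E^*$ and duality $\<\cdot,\cdot\>$. We write $T\mu=\mu\circ T^{-1}$ for the image of a Borel measure under a bounded operator, $\hat\mu$ for the characteristic functional, and $\Rightarrow$ for weak convergence. We fix an evolution family $(U(t,s))_{t\ge s}$ on $E$, indexed by real times. Thus the $U(t,s)$ are bounded operators, $U(s,s)=I$, $U(t,r)U(r,s)=U(t,s)$, and $(t,s)\mapsto U(t,s)x$ is continuous for each $x$. In particular $\|U(t,s)\|$ is locally bounded.

For probability measures $\mu_{t,s}$ on $E$, the kernels
\begin{equation}\label{eq:mehler}
p_{s,t}f(x)=\int_E f(U(t,s)x+y)\,\mu_{t,s}(dy)
\end{equation}
satisfy the Chapman--Kolmogorov equations exactly when
\begin{equation}\label{eq:skew}
\mu_{t,s}=\mu_{t,r}*U(t,r)\mu_{r,s},\quad t\ge r\ge s.
\end{equation}
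One then speaks of a time inhomogeneous generalized Mehler semigroup. The basic examples come from non-autonomous Ornstein--Uhlenbeck processes.

A family $\mu=(\mu_{t,s})$ satisfying \eqref{eq:skew} will be called a \emph{solution}. It is \emph{continuous} if $s\mapsto\mu_{t,s}$ is weakly continuous on $(-\infty,t]$ for each $t$. A \emph{cocycle} is a family of vectors with $c_{t,s}=c_{t,r}+U(t,r)c_{r,s}$. For a cocycle $c$, the solution $(\mu_{t,s}*\delta_{c_{t,s}})$ is a \emph{translate} of $\mu$.

The time homogeneous theory was developed by Bogachev, R\"ockner and Schmuland \cite{BRS96} and by Fuhrman and R\"ockner \cite{FR00}; see Jurek \cite{Jur08} for Banach spaces. Schmuland and Sun \cite{SS01} showed that time homogeneous solutions on a Hilbert space are always infinitely divisible. Dawson, Li, Schmuland and Sun \cite[Theorem 2.3]{DLSS04} represented them by entrance laws when the drift is absolutely continuous. Their example showing that this condition is needed is deterministic, and so it disappears after a translation.

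Equation \eqref{eq:skew} was studied on Hilbert spaces by Ouyang and R\"ockner \cite{OR10,OR16}. Their standing hypothesis is
\begin{equation}\label{eq:OR}
\mu_{t,s}\Rightarrow\delta_0\quad\text{as } t\downarrow s\text{ and as }s\uparrow t,
\end{equation}
the other variable being fixed. Under it they proved that $\mu$ is continuous and that every $\mu_{t,s}$ is infinitely divisible \cite[Theorems 3.15 and 3.21]{OR10}. With two further hypotheses on the drift they obtained a spectral representation \cite[Theorem 3.49]{OR10}. For evolution systems of measures they gave three conditions which together imply existence, and showed that two of them are necessary \cite[Theorems 4.9 and 4.10]{OR10}. Later Rezvani Majid and R\"ockner \cite{RMR15} classified the evolution systems with finite weak first moments for symmetric L\'evy noise, extending the Gaussian result of Dynkin \cite{Dyn89}; see also \cite{GL08}.

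Fixed times of discontinuity are classical for $U\equiv I$, through L\'evy's decomposition of a process with independent increments \cite[Chapter VIII]{Doo53}. Keller-Ressel, Schmidt and Wardenga \cite{KSW19} allow them for finite dimensional affine semimartingales, under a finite variation hypothesis.

Our purpose is to describe all solutions of \eqref{eq:skew}, without any hypothesis of continuity, measurability or integrability. The main result, Theorem \ref{thm:main}, is the factorization
\[
\mu_{t,s}=\mu^c_{t,s}*\mu^d_{t,s}
\]
into a continuous infinitely divisible solution and a solution built from countably many fixed jumps. It replaces the sufficient condition \eqref{eq:OR} for infinite divisibility by a necessary and sufficient one, and it holds in every separable Banach space.

The main difficulty is to center the factor $\mu^c$. For $U\equiv I$ one simply deletes the drift. In general this destroys \eqref{eq:skew}, because truncation does not commute with $U(t,s)$. Nor can one reduce to $U\equiv I$, because $U(t,s)$ need not be invertible.

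The sections are arranged in the following way.

Section \ref{sec:classes} introduces probability measures modulo translations and collects the estimates we need for infinitely divisible laws.

Section \ref{sec:equation} is devoted to \eqref{eq:skew}. In Subsections \ref{sub:jumps} and \ref{sub:id} we separate the fixed jumps modulo translations, following L\'evy's classical scheme. In Subsection \ref{sub:cont} we solve the centering problem, by a category argument modelled on Denjoy's totalization. The main theorem follows in Subsection \ref{sub:main}. Subsection \ref{sub:spectral} concerns Hilbert spaces. There we construct the common control measure for the drifts, whose existence is a hypothesis in \cite[Assumption 3.44, Remark 3.45]{OR10}, from a necessary and sufficient condition. We also show that a spectral representation may fail for all translates at once, even in the setting of \cite{DLSS04}.

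Section \ref{sec:evol} treats evolution systems of measures. Theorem \ref{thm:structure} removes the moment, symmetry and infinite divisibility assumptions from the classification in \cite{RMR15}. Theorem \ref{thm:existence} determines when the two necessary conditions of \cite{OR10} already suffice for existence.

\section{Skew convolution equations modulo translations}\label{sec:classes}

\subsection{Classes of measures}

We use the following form of \cite[Theorems III.2.1 and III.2.2]{Par67}.
\begin{description}
\item[(P)] Suppose that $(\mu_n*\nu_n)$ is relatively compact. Then $(\mu_n*\delta_{x_n})$ is relatively compact for suitable $x_n\in E$. If $(\mu_n)$ is itself relatively compact, then so is $(\nu_n)$.
\end{description}
The \emph{class} of a probability measure $\mu$ is $\bar\mu=\{\mu*\delta_x\colon x\in E\}$. Let $\M$ be the set of classes and $\zero=\bar\delta_0$. Convolution, images under bounded operators, infinite divisibility and the function $|\hat\mu|$ all make sense for classes. We write $\alpha\prec\beta$, and call $\alpha$ a factor of $\beta$, if $\beta=\alpha*\gamma$ for some $\gamma\in\M$. With $d$ the Prokhorov metric, which is translation invariant, put
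\[
\bar d(\bar\mu,\bar\nu)=\inf_{x\in E}d(\mu*\delta_x,\nu),\qquad \Delta(\alpha)=\bar d(\alpha,\zero).
\]
The next lemma is standard; compare \cite[Section III.5]{Par67}.

\begin{lemma}\label{lem:classes}
\begin{enumerate}
\item If $\mu*\gamma=\mu$, then $\gamma=\delta_0$. If $\mu_n\Rightarrow\mu$ and $\mu_n*\gamma_n\Rightarrow\mu$, then $\gamma_n\Rightarrow\delta_0$. If $\mu_n$ and $\mu_n*\delta_{x_n}$ both converge weakly, then $x_n$ converges.
\item $\bar d$ is a metric on $\M$ for which convolution and images are continuous. The identity $\alpha*\gamma=\alpha$ implies $\gamma=\zero$. The relation $\prec$ is a closed partial order, $\Delta$ is increasing for it, and the factors of a given class form a compact set.
\item A monotone net in a compact subset of $\M$ converges. The limit of an increasing net is its least upper bound.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\hat\mu\neq0$ near the origin of $E^*$, the identity $\mu*\gamma=\mu$ gives $\hat\gamma=1$ there. So all one dimensional images of $\gamma$ equal $\delta_0$, and $\gamma=\delta_0$. In the other two statements, $(\gamma_n)$ and $(x_n)$ are relatively compact by (P), and the first statement leaves only one possible limit point.

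(2) By (1), $\bar d$ separates classes, and $\alpha*\gamma=\alpha$ implies $\gamma=\zero$. Convergence in $\M$ means weak convergence of suitable representatives, whence the continuity statements. By (P), if $\alpha_n*\beta_n$ converges, then $\alpha_n$ and $\beta_n$ converge along a subsequence. This gives closedness and compactness.

Next, $\Delta(\bar\mu)$ is the infimum of those $\varepsilon$ for which some ball of radius $\varepsilon$ has $\mu$-measure at least $1-\varepsilon$. If $\mu*\nu$ has such a ball, then so does $\mu$, by Fubini's theorem. So $\Delta$ is increasing. Finally, $\beta=\alpha*\gamma$ and $\alpha=\beta*\gamma'$ imply $\gamma*\gamma'=\zero$, hence $\gamma=\zero$.

(3) Let $(\alpha_i)$ be increasing. Since $\prec$ is closed, any cluster point is an upper bound and lies below every upper bound. So there is exactly one cluster point. Decreasing nets are treated in the same way.
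\end{proof}

A \emph{class solution} is a family $(\alpha_{t,s})_{t\ge s}$ in $\M$ satisfying \eqref{eq:skew}. By Lemma \ref{lem:classes}, $\alpha_{t,t}=\zero$, and two solutions with the same classes are translates of each other.

\begin{lemma}\label{lem:lift}
Let $\alpha$ be a class solution and $n\in\mathbb Z$. Choose $\eta_t\in\alpha_{t,n}$ for $t\in[n,n+1]$. For $n\le s\le t\le n+1$ there is a unique $\mu_{t,s}\in\alpha_{t,s}$ with
\begin{equation}\label{eq:lift}
\eta_t=\mu_{t,s}*U(t,s)\eta_s .
\end{equation}
If such a choice is made for every $n$, these measures extend to a solution $\mu$ with $\bar\mu=\alpha$. It is continuous if it is so on each $[n,n+1]$.
\end{lemma}

\begin{proof}
Any representative of $\alpha_{t,s}$ satisfies \eqref{eq:lift} after a translation, which is unique by Lemma \ref{lem:classes}(1). The representative $\mu_{t,r}*U(t,r)\mu_{r,s}$ also satisfies \eqref{eq:lift}, so \eqref{eq:skew} holds on $[n,n+1]$. For general $s<t$, let $r_0<\dots<r_k$ consist of $s$, $t$ and the integers between them, and put $\mu_{t,s}=\conv_{i}U(t,r_i)\mu_{r_i,r_{i-1}}$. Both \eqref{eq:skew} and continuity pass to this extension.
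\end{proof}

\subsection{Infinitely divisible measures}

We use the truncation $\chi(x)=x/(1\vee|x|)$ and two facts from \cite[Chapter 3]{AG80} and \cite[Chapter 5]{Lin86}.
\begin{description}
\item[(I1)] A probability measure $\mu$ is infinitely divisible if and only if $\hat\mu=e^{-\psi}$ with
\[
\psi(\xi)=-i\<a,\xi\>+\tfrac12\<R\xi,\xi\>-\int\bigl(e^{i\<x,\xi\>}-1-i\<\chi(x),\xi\>\bigr)\,m(dx),
\]
where $a\in E$, $R$ is a Gaussian covariance and $m$ is a L\'evy measure. The triplet is unique. A L\'evy measure is finite outside each neighborhood of $0$, and any smaller measure is again a L\'evy measure.
\item[(I2)] The infinitely divisible measures form a weakly closed set. It contains all weak limits of measures $\delta_{x_n}*\mu_{n,1}*\dots*\mu_{n,k_n}$ with $\max_j d(\mu_{n,j},\delta_0)\to0$.
\end{description}
We write $\mu=[a,R,m]$ and call $a$ the drift. In the image $Tm$ of a L\'evy measure, any mass at $0$ is discarded. Then
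\begin{equation}\label{eq:image}
T[a,R,m]=[Ta+W(T,m),\,TRT^*,\,Tm],
\end{equation}
where
\[
W(T,m)=\int\bigl(\chi(Tx)-T\chi(x)\bigr)\,m(dx).
\]
We also put
\[
V(m)=\sup_{|\xi|\le1}\int 1\wedge\<x,\xi\>^2\,m(dx).
\]

\begin{lemma}\label{lem:W}
Let $M\ge1\vee\|T\|$. The integrand of $W(T,m)$ has norm at most $M\one_{\{|x|>1/M\}}$. Moreover $W(T,m)\in\overline{TE}$ and
\[
|W(T,m)|\le M\,m(|x|>1/M)^{1/2}\,V(Tm)^{1/2}.
\]
\end{lemma}

\begin{proof}
The integrand equals $\theta(x)\chi(Tx)$, where $\theta(x)=1-(1\vee|Tx|)/(1\vee|x|)$. We have $|\theta|\le M\one_{\{|x|>1/M\}}$, and $|\<\chi(y),\xi\>|\le1\wedge|\<y,\xi\>|$ for $|\xi|\le1$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem:small}
Suppose that the classes of $\mu_n=[a_n,R_n,m_n]$ tend to $\zero$. Then $m_n(|x|>\varepsilon)\to0$ for all $\varepsilon>0$, $V(m_n)\to0$, $\<R_n\xi,\xi\>\to0$ for all $\xi$, and $[0,R_n,m_n]\Rightarrow\delta_0$.
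\end{lemma}

\begin{proof}
Suppose that $m_n(|x|>\varepsilon)\ge\kappa>0$. Then $\mu_n$ has a compound Poisson factor whose L\'evy measure has mass $\kappa$ and is carried by $\{|x|>\varepsilon\}$. This factor gives mass at least $e^{-\kappa}$ to $\{0\}$ and at least $\kappa e^{-\kappa}$ to $\{|x|>\varepsilon\}$. So $\Delta(\bar\mu_n)$ has a positive lower bound depending only on $\varepsilon$ and $\kappa$. This proves the first claim.

After changing $a_n$ we may assume $\mu_n\Rightarrow\delta_0$. Then $\hat\mu_n\to1$, and hence $\psi_n\to0$, uniformly on the unit ball of $E^*$. Since $1\wedge y^2\le C\int_0^1(1-\cos\theta y)\,d\theta$, the real parts give the claims on $V(m_n)$ and $R_n$. For $|\xi|\le1$,
\[
|\sin\<x,\xi\>-\<\chi(x),\xi\>|\le 1\wedge\<x,\xi\>^2+2\cdot\one_{\{|x|>1\}}.
\]
So the imaginary parts give $a_n\to0$, and the last claim follows.
\end{proof}

\section{The solutions of $\mu_{t,s}=\mu_{t,r}*U(t,r)\mu_{r,s}$}\label{sec:equation}

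\subsection{Fixed jumps}\label{sub:jumps}

Let $\alpha$ be a class solution. For $u\le v\le t$ put $\alpha_t(u,v)=U(t,v)\alpha_{v,u}$. This is the noise produced between times $u$ and $v$, as observed at time $t$. We have $\alpha_t(s,t)=\alpha_{t,s}$ and
\begin{equation}\label{eq:hemi}
\alpha_t(u,w)=\alpha_t(u,v)*\alpha_t(v,w),\quad u\le v\le w\le t.
\end{equation}
So $\alpha_t(u,v)$ increases with the interval $[u,v]$, and Lemma \ref{lem:classes} justifies the following definition.

\begin{definition}
The \emph{fixed jumps} of $\alpha$ at time $r$ are the classes
\[
\lambda^-_{t,r}=\lim_{u\uparrow r}\alpha_t(u,r)\quad(t\ge r),\qquad
\lambda^+_{t,r}=\lim_{v\downarrow r}\alpha_t(r,v)\quad(t>r).
\]
We say that $\alpha$ has no fixed jumps if all of them equal $\zero$. The fixed jumps of a solution $\mu$ are those of $\bar\mu$.
\end{definition}

\begin{lemma}\label{lem:modulus}
If $s\mapsto|\hat\alpha_{t,s}(\xi)|$ is continuous on $(-\infty,t]$ for all $t$ and $\xi$, then $\alpha$ has no fixed jumps.
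\end{lemma}

\begin{proof}
By \eqref{eq:hemi} and the hypothesis, $|\hat\alpha_{t,r}|\,|\hat\lambda^\pm_{t,r}|=|\hat\alpha_{t,r}|$. So $|\hat\lambda^\pm_{t,r}|=1$ near the origin. Thus the symmetrization of $\lambda^\pm_{t,r}$ is $\delta_0$, and $\lambda^\pm_{t,r}=\zero$.
\end{proof}

By a \emph{jump system} we mean any family of classes $\lambda^-_{t,r}$ $(t\ge r)$ and $\lambda^+_{t,r}$ $(t>r)$ with the following two properties.
\begin{enumerate}
\item $\lambda^\pm_{t',r}=U(t',t)\lambda^\pm_{t,r}$ for $t'\ge t$.
\item For all $s<t$, the classes
\[
\Lambda_P=\conv_{i=1}^k\bigl(\lambda^+_{t,r_{i-1}}*\lambda^-_{t,r_i}\bigr),\qquad P=\{s=r_0<\dots<r_k=t\},
\]
form a relatively compact set.
\end{enumerate}
The fixed jumps of a class solution $\alpha$ form a jump system, because $\Lambda_P\prec\alpha_{t,s}$. For any jump system, $\Lambda_P$ increases when $P$ is refined. So we can define $\Lambda_{t,s}=\lim_P\Lambda_P$, and $\Lambda_{t,t}=\zero$.

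\begin{prop}\label{prop:jumps}
A jump system has nontrivial terms at only countably many times $r$. The family $(\Lambda_{t,s})$ is a class solution, and its fixed jumps are the given ones.
\end{prop}

\begin{proof}
Fix $s<t$ and a sign, and let $r_j\in(s,t)$ be distinct. The partial convolutions of the classes $\lambda^\pm_{t,r_j}$ increase to some $\beta$. Any cluster point $\lambda$ of these classes satisfies $\beta*\lambda=\beta$. Hence $\lambda^\pm_{t,r_j}\to\zero$. It follows that, for fixed $t$, only countably many $\lambda^\pm_{t,r}$ are nontrivial.

It remains to see that rational $t$ detect all jump times. If $\lambda^+_{t,r}\ne\zero$, then $\lambda^+_{q,r}\neq\zero$ for all $q\in(r,t)$. If $\lambda^-_{t,r}\neq\zero$, then $\lambda^-_{r,r}\neq\zero$, and $\lambda^-_{q,r}=U(q,r)\lambda^-_{r,r}\to\lambda^-_{r,r}$ as $q\downarrow r$. So $\lambda^-_{q,r}\neq\zero$ for some rational $q>r$.

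Partitions containing a given point are cofinal, so $\Lambda$ is a class solution. The class $\Lambda_t(u,v)$ is the least upper bound of the finite convolutions of the $\lambda^+_{t,r}$ with $u\le r<v$ and the $\lambda^-_{t,r}$ with $u<r\le v$. Let $\tau(u,v)$ be the same bound with $\lambda^+_{t,u}$ omitted. For $u<v<t$,
\[
\Lambda_t(u,v)=\lambda^+_{t,u}*\tau(u,v),\qquad \tau(u,t)=\tau(u,v)*\Lambda_t(v,t).
\]
As $v\downarrow u$, the class $\Lambda_t(v,t)$ increases to $\tau(u,t)$. Hence $\tau(u,v)$ decreases to $\zero$, and $\Lambda_t(u,v)\to\lambda^+_{t,u}$. For the left jumps, omit $\lambda^-_{t,v}$ instead and let $u\uparrow v$.
\end{proof}

We denote by $\alpha^d$ the class solution $\Lambda$ built from the fixed jumps of $\alpha$. We call $\alpha$, and any solution representing it, \emph{discrete} if $\alpha=\alpha^d$. By Proposition \ref{prop:jumps} and Lemma \ref{lem:lift}, discrete solutions up to translation correspond bijectively to jump systems.

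\subsection{Infinite divisibility}\label{sub:id}

Convolution has no cancellation law, so we cannot obtain a second factor by dividing $\alpha$ by $\alpha^d$. We construct it as a decreasing limit.

\begin{prop}\label{prop:classdec}
Every class solution is, in exactly one way, a convolution $\alpha=\alpha^c*\alpha^d$ of a class solution without fixed jumps and a discrete class solution. All $\alpha^c_{t,s}$ are infinitely divisible.
\end{prop}

\begin{proof}
For $u<v\le t$ let $\gamma_t(u,v)=\lim_{\varepsilon\downarrow0}\alpha_t(u+\varepsilon,v-\varepsilon)$. This class increases with the interval $(u,v)$, and $\gamma_{t'}(u,v)=U(t',t)\gamma_t(u,v)$. Passing to the limit in \eqref{eq:hemi} gives, for $u<r<v$,
\begin{align}
\alpha_t(u,v)&=\lambda^+_{t,u}*\gamma_t(u,v)*\lambda^-_{t,v},\label{eq:g1}\\
\gamma_t(u,v)&=\gamma_t(u,r)*\lambda^-_{t,r}*\lambda^+_{t,r}*\gamma_t(r,v).\label{eq:g2}
\end{align}
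As $v\downarrow u$, the class $\gamma_t(u,v)$ decreases to some $\gamma$, and \eqref{eq:g1} gives $\lambda^+_{t,u}*\gamma\prec\lambda^+_{t,u}$. So $\gamma=\zero$. The same argument applies on the other side. Thus
\begin{equation}\label{eq:g3}
\gamma_t(u,v)\to\zero\quad\text{as }v\downarrow u\text{ and as }u\uparrow v.
\end{equation}

For a partition $P=\{r_i\}$ of $[s,t]$ put $\Gamma_P=\conv_i\gamma_t(r_{i-1},r_i)$. By \eqref{eq:g1}, $\alpha_{t,s}=\Gamma_P*\Lambda_P$. By \eqref{eq:g2}, $\Gamma_P$ decreases under refinement. Define $\alpha^c_{t,s}=\lim_P\Gamma_P$ and $\alpha^c_{t,t}=\zero$. Then $\alpha=\alpha^c*\alpha^d$. Using partitions through a given point, we see that $\alpha^c$ is a class solution. Since $\alpha^c_t(u,v)\prec\gamma_t(u,v)$, it has no fixed jumps by \eqref{eq:g3}. The factor $\alpha^d$ is discrete by Proposition \ref{prop:jumps}.

For uniqueness, note that the operations $\alpha\mapsto\alpha^c$ and $\alpha\mapsto\alpha^d$ commute with convolution. If $\beta$ has no fixed jumps, then $\beta^d=\zero$ and $\beta^c=\beta$. If $\sigma$ is discrete, then $\sigma=\sigma^c*\sigma$, so $\sigma^c=\zero$. Hence $\alpha=\beta*\sigma$ implies $\alpha^c=\beta$ and $\alpha^d=\sigma$.

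Finally, fix $s<t$ and $\varepsilon>0$. By \eqref{eq:g3}, each $r\in[s,t]$ has a relatively open interval around it such that $\Delta(\gamma_t(u,v))<\varepsilon$ whenever $(u,v)$ lies in that interval and does not contain $r$. Take a finite subcover. Let $P_0$ consist of $s$, $t$, the selected points $r$ and the endpoints of their intervals. For every refinement $P$ of $P_0$, all the factors defining $\Gamma_P$ have $\Delta<\varepsilon$. We can choose such a $P$ with $\bar d(\Gamma_P,\alpha^c_{t,s})<\varepsilon$. By (I2), $\alpha^c_{t,s}$ is infinitely divisible.
\end{proof}

\subsection{Weak continuity}\label{sub:cont}

In this subsection $\alpha$ is a class solution without fixed jumps, and we look for a continuous solution representing it. By Proposition \ref{prop:classdec}, $\alpha_{t,s}$ is the class of some $[0,R_{t,s},m_{t,s}]$. By \eqref{eq:image},
\begin{equation}\label{eq:m}
m_{t,s}=m_{t,r}+U(t,r)m_{r,s}.
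\end{equation}
Fix $s_0\le t$, and let $u,v\to s_0$ with $u\le v\le t$. Then $\alpha_t(u,v)\to\zero$, because this class is a factor of $\alpha_t(u\wedge s_0,s_0)*\alpha_t(s_0,v\vee s_0)$. So Lemma \ref{lem:small} gives
\begin{equation}\label{eq:C}
V\bigl(U(t,v)m_{v,u}\bigr)\to0,\qquad \bigl(U(t,v)m_{v,u}\bigr)(|x|>\varepsilon)\to0\quad(\varepsilon>0).
\end{equation}

\begin{lemma}\label{lem:drift}
A solution $[a_{t,s},R_{t,s},m_{t,s}]$ without fixed jumps is continuous if and only if $s\mapsto a_{t,s}$ is continuous for every $t$.
\end{lemma}

\begin{proof}
The measure $[0,R_{t,u},m_{t,u}]$ is the convolution of $[0,R_{t,v},m_{t,v}]$ with the driftless representative of $\alpha_t(u,v)$. By Lemma \ref{lem:small}, the latter tends to $\delta_0$ as $u,v\to s_0$. So $s\mapsto[0,R_{t,s},m_{t,s}]$ is weakly continuous. Now use Lemma \ref{lem:classes}(1).
\end{proof}

We work on $[0,2]$ and fix $M\ge1$ with $\|U(t,s)\|\le M$ there. For $0\le s\le t\le2$ and $y\in E$ let
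\[
h(t,s;y)=U(t,s)y+W\bigl(U(t,s),m_{s,0}\bigr).
\]
This is the drift of $U(t,s)[y,R_{s,0},m_{s,0}]$. Hence, for $s\le r\le t$,
\begin{equation}\label{eq:h}
h(t,s;y)=U(t,r)h(r,s;y)+W\bigl(U(t,r),U(r,s)m_{s,0}\bigr).
\end{equation}
We want a single function $b$ such that $s\mapsto h(t,s;b(s))$ is continuous for all $t$. The obstacle is the mass of the large jumps, which we measure by
\[
\Phi(r,s)=\bigl(U(r,s)m_{s,0}\bigr)(|x|>M^{-1}),\qquad f(s)=m_{s,0}(|x|>M^{-2}).
\]
The function $f$ is finite, but we have no local bound for it.

\begin{lemma}\label{lem:Phi}
We have $\Phi(r,s)\le f(r)\wedge f(s)$. The function $\Phi(r,\cdot)$ is continuous on $[0,r]$, and $f$ is lower semicontinuous on $[0,2]$.
\end{lemma}

\begin{proof}
The inequality follows from \eqref{eq:m} and $\|U(r,s)\|\le M$. The continuity follows from \eqref{eq:C}. For $0\le u<s_0$, equation \eqref{eq:m} and Fatou's lemma give
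\[
\liminf_{s\to s_0}f(s)\ge m_{u,0}\bigl(|U(s_0,u)x|>M^{-2}\bigr)=f(s_0)-m_{s_0,u}(|x|>M^{-2}).
\]
The last term tends to $0$ as $u\uparrow s_0$, by \eqref{eq:C}. At $s_0=0$ we have $f(0)=0$.
\end{proof}

The next lemma says that it is enough to center the law at time $s$ as it is observed at a nearby time $r$, provided $\Phi(r,s)$ stays bounded.

\begin{lemma}\label{lem:ahead}
Let $0\le s_n\le r_n\le t\le2$, with $s_n\to s_0$ and $r_n\to s_0$. Suppose that $\sup_n\Phi(r_n,s_n)<\infty$ and $h(r_n,s_n;y_n)\to0$. Then $h(t,s_n;y_n)\to h(t,s_0;0)$.
\end{lemma}

\begin{proof}
Take $u\in[0,s_0)$, or $u=0$ if $s_0=0$. For $u\le s\le r\le t$ we have $U(r,s)m_{s,0}=U(r,s)m_{s,u}+U(r,u)m_{u,0}$. So the last term of \eqref{eq:h} equals $A(r,s)+B(r)$, where
\begin{align*}
A(r,s)&=W\bigl(U(t,r),U(r,s)m_{s,u}\bigr),\\
B(r)&=\int\bigl(\chi(U(t,u)x)-U(t,r)\chi(U(r,u)x)\bigr)\,m_{u,0}(dx).
\end{align*}
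By Lemma \ref{lem:W}, the integrand of $B$ has norm at most $M\one_{\{|x|>M^{-2}\}}$. So $B$ is continuous by dominated convergence. The same lemma gives
\[
|A(r,s)|\le M\,\Phi(r,s)^{1/2}\,V\bigl(U(t,s)m_{s,u}\bigr)^{1/2}.
\]
Since $h(t,s_0;0)=A(s_0,s_0)+B(s_0)$, we obtain
\[
\limsup_n|h(t,s_n;y_n)-h(t,s_0;0)|\le\limsup_n|A(r_n,s_n)|+|A(s_0,s_0)|.
\]
By \eqref{eq:C}, the right side is $0$ if $s_0=0$, and otherwise it tends to $0$ as $u\uparrow s_0$.
\end{proof}

\begin{theorem}\label{thm:center}
Every class solution $\alpha$ without fixed jumps is represented by a continuous solution. If in addition
\begin{equation}\label{eq:R}
\alpha_{t,s}\to\zero\quad\text{as }t\downarrow s,\text{ for every }s,
\end{equation}
then this solution can be chosen to satisfy \eqref{eq:OR}.
\end{theorem}

\begin{proof}
Let $I=[0,2)$; open sets are taken relative to $I$. For $O\subset I$ open, call $b\colon O\to E$ \emph{admissible} if $s\mapsto h(t,s;b(s))$ is continuous on $O\cap[0,t]$ for every $t\in[0,2]$. When \eqref{eq:R} is assumed, we also require $b$ to be right continuous. Admissibility has three simple properties.
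\begin{enumerate}
\item[(a)] It is preserved by adding a constant vector.
\item[(b)] Let $b_i$ be admissible on $O_i$, and let $(\varphi_i)$ be a locally finite continuous partition of unity on $\bigcup_iO_i$ subordinate to $(O_i)$. Then $\sum_i\varphi_ib_i$ is admissible, since $h$ is affine in $y$.
\item[(c)] If $\Phi(s,s)$ is bounded on $O$, then $0$ is admissible on $O$. This is Lemma \ref{lem:ahead} with $r_n=s_n$ and $y_n=0$.
\end{enumerate}
Let $K$ be the closed set of points of $I$ having no neighborhood that carries an admissible function. By (b) there is an admissible function $b$ on $I\setminus K$. We suppose $K\neq\emptyset$ and derive a contradiction in Steps 1--3.

\textbf{Step 1: localization.} By Baire's theorem in the locally compact space $K$, and by Lemma \ref{lem:Phi}, there is an open interval $I_0$ meeting $K$, with compact closure in $I$, such that $f$ is bounded on $K_0=K\cap\overline{I_0}$. Choose $L$ with $f\le L$ on $K_0\cup\{2\}$, and put $\varrho(s)=\dist(s,K_0)$.

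For $p\in I_0\setminus K$ let $p^*$ be the first point of $K_0\cup\{2\}$ to the right of $p$. The set
\[
S_p=\{r\in(p,p^*]\colon\Phi(r,p)<L+1\}
\]
contains $p^*$, because $\Phi(p^*,p)\le f(p^*)$. Choose $r_p\in S_p$ with $r_p<\inf S_p+\varrho(p)$. We claim that
\begin{equation}\label{eq:rp}
p_n\to s_0\in K_0\quad\text{implies}\quad r_{p_n}\to s_0 .
\end{equation}
Indeed, for $r\in(s_0,2]$ we have $\Phi(r,p_n)\to\Phi(r,s_0)\le f(s_0)\le L$. So $r\wedge p_n^*\in S_{p_n}$ for large $n$, and $\limsup_n r_{p_n}\le r$. Since $r_{p_n}>p_n$, the claim follows.

\textbf{Step 2: construction on $I_0$.} For each $p\in I_0\setminus K$ we choose an open neighborhood $O_p\subset I_0\setminus K$, an admissible function $b_p$ on it, and times $r_p(s)\ge s$, such that for $s\in O_p$
\begin{equation}\label{eq:local}
|s-p|<\varrho(s),\qquad\Phi(r_p(s),s)<L+1,\qquad|h(r_p(s),s;b_p(s))|<\varrho(s).
\end{equation}
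If $\Phi(s,s)<L+1$ for all $s$ near $p$, we take $b_p=0$ and $r_p(s)=s$, using (c).

Otherwise we take $r_p(s)=r_p$. By Lemma \ref{lem:W}, $h(r_p,p;b(p))$ lies in the closure of $U(r_p,p)E$. So there is $z_p\in E$ with $|h(r_p,p;b(p)+z_p)|<\varrho(p)$. Put $b_p=b+z_p$. Then \eqref{eq:local} and $s<r_p$ hold at $s=p$, and by continuity they hold near $p$.

Let $(\varphi_p)$ be a locally finite partition of unity on $I_0\setminus K$ subordinate to $(O_p)$. Define
\[
\tilde b=\sum_p\varphi_pb_p\ \text{ on }I_0\setminus K,\qquad \tilde b=0\ \text{ on }I_0\cap K.
\]

\textbf{Step 3: $\tilde b$ is admissible on $I_0$.} By (b), only points $s_0\in I_0\cap K$ need to be checked. Let $s_0\le t\le2$, and let $s_n\to s_0$ in $I_0\cap[0,t]$. We must show
\begin{equation}\label{eq:goal}
h(t,s_n;\tilde b(s_n))\to h(t,s_0;0).
\end{equation}
It suffices to treat sequences inside $K$ and sequences outside $K$. In the first case $\Phi(s_n,s_n)\le L$, and Lemma \ref{lem:ahead} applies with $r_n=s_n$ and $y_n=0$.

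In the second case, $h(t,s_n;\tilde b(s_n))$ is a convex combination of finitely many vectors $h(t,s_n;b_p(s_n))$ with $s_n\in O_p$. Let $p_n$ index the one farthest from $h(t,s_0;0)$, and put $r_n=r_{p_n}(s_n)$. By \eqref{eq:local}, $|p_n-s_n|<|s_n-s_0|$. So $p_n\to s_0$, and $p_n$ lies on the same side of $s_0$ as $s_n$. By \eqref{eq:rp}, $r_n\to s_0$.

Moreover $r_n\le t$ for large $n$. This is clear if $t>s_0$. If $t=s_0$, then $s_n<s_0$, so $p_n<s_0$ and $r_{p_n}\le p_n^*\le s_0$. By \eqref{eq:local}, Lemma \ref{lem:ahead} now applies with $y_n=b_{p_n}(s_n)$. This proves \eqref{eq:goal}.

Under \eqref{eq:R} we must also check right continuity at $s_0$. As $s\downarrow s_0$, Lemma \ref{lem:small} gives
\[
\Phi(s,s)=m_{s,s_0}(|x|>M^{-1})+\Phi(s,s_0)\le o(1)+L .
\]
So for some $\varepsilon>0$ we have $b_p=0$ whenever $s_0<p<s_0+2\varepsilon$. By the first inequality in \eqref{eq:local}, $\tilde b=0$ on $[s_0,s_0+\varepsilon)$.

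Thus $\tilde b$ is admissible on $I_0$, which contradicts $I_0\cap K\neq\emptyset$.

\textbf{Step 4: conclusion.} We have shown that $K=\emptyset$, so $b$ is admissible on $I$. Apply Lemma \ref{lem:lift} on $[0,1]$ with $\eta_t=[b(t),R_{t,0},m_{t,0}]$. The resulting measure $\mu_{t,s}$ has drift
\[
a_{t,s}=b(t)-h(t,s;b(s)),
\]
which is continuous in $s$. Under \eqref{eq:R} we also have $a_{t,s}\to0$ as $t\downarrow s$, by the right continuity of $b$ and dominated convergence in $W(U(t,s),m_{s,0})$. Then $\mu_{t,s}\Rightarrow\delta_0$ by Lemma \ref{lem:small}. We repeat the construction on each $[n,n+1]$ and conclude by Lemmas \ref{lem:lift} and \ref{lem:drift}.
\end{proof}

\subsection{L\'evy decomposition}\label{sub:main}

We come to the main result.

\begin{theorem}\label{thm:main}
Let $\mu$ be an arbitrary solution of \eqref{eq:skew} on a real separable Banach space.
\begin{enumerate}
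\item The fixed jumps of $\mu$ occur at countably many times at most. There are a continuous solution $\mu^c$ and a discrete solution $\mu^d$ with
\[
\mu_{t,s}=\mu^c_{t,s}*\mu^d_{t,s},\quad t\ge s.
\]
They are unique up to moving a cocycle from one factor to the other. Every $\mu^c_{t,s}$ is infinitely divisible.
\item All the measures $\mu_{t,s}$ are infinitely divisible if and only if all the fixed jumps of $\mu$ are infinitely divisible.
\item The following are equivalent, and they imply infinite divisibility:
\begin{enumerate}
\item $\mu$ has no fixed jumps;
\item some translate of $\mu$ is continuous;
\item $s\mapsto|\hat\mu_{t,s}(\xi)|$ is continuous on $(-\infty,t]$ for all $t\in\R$ and $\xi\in E^*$.
\end{enumerate}
\item Some translate of $\mu$ satisfies \eqref{eq:OR} if and only if the symmetrizations of the measures $\mu_{t,s}$ satisfy \eqref{eq:OR}.
\end{enumerate}
\end{theorem}

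\begin{proof}
(1) Put $\alpha=\bar\mu$. Countability is part of Proposition \ref{prop:jumps}. Theorem \ref{thm:center} gives a continuous solution $\mu^c$ representing $\alpha^c$, and it is infinitely divisible by Proposition \ref{prop:classdec}. Let $\mu^d_{t,s}$ be the unique member of $\alpha^d_{t,s}$ with $\mu_{t,s}=\mu^c_{t,s}*\mu^d_{t,s}$. The measure $\mu^d_{t,r}*U(t,r)\mu^d_{r,s}$ has the same two properties, so $\mu^d$ is a solution. By Lemma \ref{lem:modulus}, a continuous solution has no fixed jumps. So uniqueness follows from Proposition \ref{prop:classdec}.

(2) If all $\alpha_{t,s}$ are infinitely divisible, then so are the $\alpha_t(u,v)$, and by (I2) so are their limits $\lambda^\pm_{t,r}$. Conversely, if the fixed jumps are infinitely divisible, then so are the $\Lambda_P$, their limit $\alpha^d_{t,s}$, and $\alpha^c_{t,s}*\alpha^d_{t,s}$.

(3) Theorem \ref{thm:center} shows that (a) implies (b). Clearly (b) implies (c). Lemma \ref{lem:modulus} shows that (c) implies (a).

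(4) Symmetrization is continuous and ignores translations, so the condition is necessary. Conversely, $\alpha_{t,s}$ is a factor of its symmetrization. So the condition gives $\alpha_{t,s}\to\zero$ as $t\downarrow s$ and as $s\uparrow t$. Since $U$ is locally bounded, $\alpha$ has no fixed jumps. The second part of Theorem \ref{thm:center} applies.
\end{proof}

The theorem of Schmuland and Sun \cite{SS01} is now a consequence of countability, and it holds in Banach spaces.

\begin{cora}
If $U(t,s)$ and $\mu_{t,s}$ depend only on $t-s$, then $\mu$ has no fixed jumps and is infinitely divisible.
\end{cora}

\begin{proof}
The set of jump times is countable and invariant under all translations of $\R$. So it is empty.
\end{proof}

Condition \eqref{eq:OR} is restrictive even among continuous solutions.

\begin{example}
On $\ell^2$ let $U(t,s)e_n=e^{-4^n(t-s)}e_n$, and let $B_n=[2^{-n},2^{-n}+4^{-n}]$. Put
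\[
R_{t,s}e_n=\Bigl(4^n\int_{B_n\cap[s,t]}e^{-2\cdot4^n(t-r)}\,dr\Bigr)e_n .
\]
For $t\le0$ this operator vanishes. For $t>0$ its $n$th eigenvalue is at most $e^{-4^nt}$ once $B_n\subset(0,t/2)$. So $\tr R_{t,s}$ is finite and continuous in $s$, and $[0,R_{t,s},0]$ is a continuous solution. But for $t=2^{-n}+4^{-n}$, the $n$th eigenvalue of $R_{t,0}$ is $(1-e^{-2})/2$. Hence no translate satisfies \eqref{eq:OR}.
\end{example}

\subsection{Spectral representation}\label{sub:spectral}

In this subsection $E=H$ is a Hilbert space. Gaussian covariances are then the non-negative self-adjoint trace class operators, and L\'evy measures are the measures on $H\setminus\{0\}$ that integrate $1\wedge|x|^2$.

By \emph{spectral data} we mean an atomless $\sigma$-finite measure $\pi$ on $\R$, together with Gaussian covariances $Q(t,r)$ and L\'evy measures $J(t,r)$ for $r<t$, measurable in $r$. We require that
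\begin{equation}\label{eq:entr}
Q(t,r)=U(t,u)Q(u,r)U(t,u)^*,\quad J(t,r)=U(t,u)J(u,r),\quad r<u\le t,
\end{equation}
and that for all $s\le t$
\begin{equation}\label{eq:Rm}
R_{t,s}=\int_s^tQ(t,r)\,\pi(dr),\qquad m_{t,s}=\int_s^tJ(t,r)\,\pi(dr)
\end{equation}
are a Gaussian covariance and a L\'evy measure. The representation in \cite[Theorem 3.49]{OR10} includes the drift as well.

\begin{definition}
A \emph{spectral representation} of a solution $[a_{t,s},R_{t,s},m_{t,s}]$ consists of an atomless $\sigma$-finite measure $\pi$ and laws $\rho_{t,r}=[b(t,r),Q(t,r),J(t,r)]$, $r<t$, whose triplets are measurable in $r$. For each $u\le t$ we require
\begin{equation}\label{eq:rho}
\rho_{t,r}=U(t,u)\rho_{u,r}\quad\text{for $\pi$-almost all }r<u.
\end{equation}
We also require \eqref{eq:Rm} and $a_{t,s}=\int_s^tb(t,r)\,\pi(dr)$. The representation is \emph{strong} if the last integral is a Bochner integral. It is \emph{weak} if the last identity holds after pairing with each $\xi\in H$, with absolutely convergent integrals.
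\end{definition}

In both cases $\hat\mu_{t,s}(\xi)=\exp\int_s^t\log\hat\rho_{t,r}(\xi)\,\pi(dr)$. The disintegration of the Gaussian and jump parts in the next theorem follows \cite{OR10}; see also \cite{DLSS04,RR89,Sat06}. The new points are the converse in (1) and the criterion (2).

\begin{theorem}\label{thm:spectral}
\begin{enumerate}
\item Every solution without fixed jumps satisfies \eqref{eq:Rm} for some spectral data. Conversely, for any spectral data there is a continuous solution satisfying \eqref{eq:Rm}, and it is unique up to translation.
\item A solution has a strong spectral representation if and only if it is continuous and, for each $t$, the map $s\mapsto a_{t,s}$ has bounded variation in norm on compact subintervals of $(-\infty,t]$. One can then take $\pi$ finite and have \eqref{eq:rho} for all $r<u\le t$.
\end{enumerate}
\end{theorem}

\begin{proof}
Given spectral data, the classes of $[0,R_{t,s},m_{t,s}]$ form a class solution by \eqref{eq:entr}. Since $\pi$ is atomless, Lemma \ref{lem:modulus} shows that it has no fixed jumps. Theorem \ref{thm:center} now gives the converse in (1). In the same way, a solution with a strong representation has no fixed jumps, and its drift is continuous and locally of bounded variation in $s$. With Lemma \ref{lem:drift} this proves necessity in (2).

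We prove sufficiency in (2). Omitting the drifts from the argument gives the first statement of (1). For each $t$ let $\pi_t$ be the Stieltjes measure on $(-\infty,t]$ with
\[
\pi_t((s,t])=\tr R_{t,s}+\int1\wedge|x|^2\,m_{t,s}(dx)+\operatorname{Var}_{[s,t]}(a_{t,\cdot}).
\]
The right side is monotone in $s$. It is continuous by Lemmas \ref{lem:small} and \ref{lem:drift} and dominated convergence. So there is a finite atomless measure $\pi$ with $\pi_q\ll\pi$ for all rational $q$.

Fix a rational $q$. The increments of $a_{q,\cdot}$ and $R_{q,\cdot}$ define vector measures on bounded intervals, with values in $H$ and in the trace class, and with variation at most $\pi_q$. Both spaces are separable duals and so have the Radon--Nikodym property \cite[Chapter III]{DU77}. This gives Bochner densities $b(q,\cdot)$ and $Q(q,\cdot)$ with respect to $\pi$. The increments of $(1\wedge|x|^2)m_{q,\cdot}$ define a positive bimeasure. Its disintegration \cite[Proposition 2.4]{RR89} gives a density $J(q,\cdot)$. For almost all $r<q$ these densities form the triplet of a law $\rho_{q,r}$. For $u\le v\le q$, the integral of this triplet over $(u,v]$ is the triplet of $U(q,v)\mu_{v,u}$.

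Let $q<q'$ be rational. By \eqref{eq:image} and the uniqueness of densities, $\rho_{q',r}=U(q',q)\rho_{q,r}$ for almost all $r<q$. For $r$ in the union of the countably many exceptional sets, redefine all $\rho_{q,r}$ as $\delta_0$. For real $t>r$ we may then put
\[
\rho_{t,r}=U(t,q)\rho_{q,r},\qquad q\in(r,t]\text{ rational},
\]
independently of $q$. Now \eqref{eq:rho} holds without exceptions.

By \eqref{eq:image}, for $u\le v<t$ the triplet of $\rho_{t,r}$ integrates over $(u,v]$ to the triplet of $U(t,v)\mu_{v,u}$. In particular $\int_u^vb(t,r)\,\pi(dr)=a_{t,u}-a_{t,v}$, and so
\[
\int_s^v|b(t,r)|\,\pi(dr)=\operatorname{Var}_{[s,v]}(a_{t,\cdot})\le\pi_t((s,t]).
\]
Letting $v\uparrow t$, and using $\pi_t((v,t])\to0$, we obtain a strong representation.
\end{proof}

Theorem \ref{thm:main}(1), Proposition \ref{prop:jumps} and Theorem \ref{thm:spectral}(1) together list all solutions on $H$. A solution is given by spectral data, a jump system and a cocycle, and these three can be chosen independently.

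For $U\equiv I$, Theorem \ref{thm:spectral} shows that a continuous solution acquires a strong spectral representation when its drift is deleted. One might expect that some translation always achieves this. It does not. Following \cite{Sat06,OR10}, call a solution \emph{natural} if $s\mapsto\<a_{t,s},\xi\>$ is locally of bounded variation for all $t$ and $\xi$. The truncation used in \cite{OR10} changes $a_{t,\cdot}$ only by a function of locally bounded variation, so it leads to the same notion.

\begin{theorem}\label{thm:counter}
There are a separable Hilbert space, a strongly continuous contraction semigroup $(T_u)$ on it, and a natural time homogeneous solution for $U(t,s)=T_{t-s}$ satisfying \eqref{eq:OR}, such that no translate of this solution has even a weak spectral representation.
\end{theorem}

\begin{proof}
\textbf{Construction.} For $n\ge1$ let $H_n=L^2(\R,w_n(y)\,dy)$, where $w_n=64^n$ on $(-\infty,0)$ and $w_n=1$ on $[0,\infty)$. Let $H=\bigoplus_nH_n$, and let $T_u$ be the right shift by $u$ in each summand. It is a contraction because $w_n$ is non-increasing. On $H_n$ it preserves the unweighted norm $\|\cdot\|_2$, and $\|\cdot\|_2\le|\cdot|$.

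Put $\tau_n=4^{-n}$ and $x_n=\one_{(-\tau_n,0)}\in H_n$. Then
\begin{equation}\label{eq:size}
|T_ux_n|^2=\tau_n\quad(u\ge\tau_n),\qquad |T_ux_n|^2\ge8\quad(u\le\tau_n/2).
\end{equation}
Define
\[
J_u=\sum_n2^n\delta_{T_ux_n},\quad m_t=\int_0^tJ_u\,du,\quad
a_t=\sum_n2^n\int_0^t\bigl(\chi(T_ux_n)-T_{u+\tau_n}x_n\bigr)\,du .
\]
We have $\int1\wedge|x|^2\,dm_t\le(1+t)\sum_n2^n\tau_n<\infty$. Since $T_{u+\tau_n}x_n=\chi(T_{u+\tau_n}x_n)$, the $n$th term of $a_t$ has norm at most $2^{n+1}\tau_n$. So $a_t$ is continuous. A check in each summand gives
\[
m_{s+t}=m_s+T_sm_t,\qquad a_{s+t}=a_s+T_sa_t+W(T_s,m_t).
\]
Hence $\mu_{t,s}=[a_{t-s},0,m_{t-s}]$ is a solution. It satisfies \eqref{eq:OR}, because $a_t$ and $\int1\wedge|x|^2\,dm_t$ tend to $0$ with $t$. It is natural, because the variation of $\<a_\cdot,\xi\>$ on $[0,t]$ is at most
\[
\sum_n2^{n+1}\int_0^{t+1}|\<\chi(T_ux_n),\xi\>|\,du\le\sum_n2^{n+1}\tau_n\bigl(1+\sqrt{t+1}\bigr)|\xi| .
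\]
Here we split the integral at $\tau_n$ and use Fubini's theorem on the second part.

\textbf{Reduction to Lebesgue measure.} Suppose that a translate has a weak spectral representation. Then $\int_AJ(t,r)\,\pi(dr)=\int_AJ_{t-r}\,dr$ for all Borel sets $A\subset(-\infty,t)$. Since $J_u\neq0$, it follows that $dr=g(r)\,\pi(dr)$ for some density $g$, and that $J(t,r)=g(r)J_{t-r}$ for $\pi$-almost all $r<t$. Put $\beta(t,r)=b(t,r)/g(r)$, which is defined for Lebesgue almost all $r<t$. For $t>0$, the function $\<\beta(t,\cdot),\xi\>$ lies in $L^1(0,t)$ for every $\xi$. By the closed graph theorem,
\begin{equation}\label{eq:cg}
\sup_{|\xi|\le1}\int_0^t|\<\beta(t,r),\xi\>|\,dr<\infty .
\end{equation}
Write $\beta_n$ for the component of $\beta$ in $H_n$. For each $t\in(0,1)$ and almost all $r\in(0,t)$, equations \eqref{eq:rho}, \eqref{eq:image} and \eqref{eq:size} give
\[
\beta_n(2,r)=T_{2-t}\bigl(\beta_n(t,r)+2^n(T_{t-r}x_n-\chi(T_{t-r}x_n))\bigr).
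\]
Therefore
\begin{equation}\label{eq:forced}
\bigl\|\beta_n(t,r)+2^n\bigl(T_{t-r}x_n-\chi(T_{t-r}x_n)\bigr)\bigr\|_2\le|\beta_n(2,r)| .
\end{equation}

\textbf{Contradiction.} Since $\beta(2,r)\in H$, we have $|\beta_n(2,r)|\to0$. So there are $N$ and a set $A\subset(0,1)$ of positive measure with $|\beta_n(2,r)|\le1/10$ for all $r\in A$ and $n\ge N$. Let $t\in(0,1)$ be a density point of $A$. For large $n$, the set $A_n=A\cap(t-\tau_n/2,t)$ has measure at least $\tau_n/4$.

Let $\phi_n=(\tau_n/2)^{-1/2}\one_{(-\tau_n/2,0)}\in H_n$, so that $\|\phi_n\|_2=1$. For $r\in A_n$, \eqref{eq:size} shows that $T_{t-r}x_n-\chi(T_{t-r}x_n)\ge1/2$ on $(-\tau_n/2,0)$. By \eqref{eq:forced}, for almost all $r\in A_n$,
\[
\Bigl|\int_\R\beta_n(t,r)\phi_n\,dy\Bigr|\ge2^{n-1}(\tau_n/2)^{1/2}-\frac1{10}=2^{-3/2}-\frac1{10}>\frac14 .
\]
The vector $\xi_n=8^{-n}\phi_n$ has norm $1$ in $H$, and $\<\beta(t,r),\xi_n\>=8^n\int\beta_n(t,r)\phi_n\,dy$. Hence
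\[
\int_0^t|\<\beta(t,r),\xi_n\>|\,dr\ge\frac{8^n\tau_n}{16}=\frac{2^n}{16}
\]
for large $n$. This contradicts \eqref{eq:cg}.
\end{proof}

\section{Evolution systems of measures}\label{sec:evol}

We return to a Banach space $E$ and an arbitrary solution $\mu$. For a probability measure $\eta$ put $P_{t,s}\eta=\mu_{t,s}*U(t,s)\eta$. These maps are weakly continuous, and $P_{t,r}P_{r,s}=P_{t,s}$. An \emph{evolution system of measures}, or entrance law, for \eqref{eq:mehler} is a family $(\nu_t)_{t\in\R}$ of probability measures with $\nu_t=P_{t,s}\nu_s$ for $s\le t$.

If such a system exists, then $\bar\mu_{t,s}\prec\bar\nu_t$. So the following shift compactness condition is necessary for existence.
\begin{description}
\item[(S)] For every $t$, the set $\{\bar\mu_{t,s}\colon s\le t\}$ is relatively compact in $\M$.
\end{description}
Under (S), Lemma \ref{lem:classes}(3) gives limits $\omega_t=\lim_{s\to-\infty}\bar\mu_{t,s}$. They satisfy $\omega_t=\bar\mu_{t,s}*U(t,s)\omega_s$.

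\subsection{Structure and uniqueness}

Let $\Orb$ be the space of \emph{complete orbits}, that is, of maps $x\colon\R\to E$ with $x(t)=U(t,s)x(s)$ for all $s\le t$. The map $x\mapsto(x(-n))_n$ identifies $\Orb$ with a closed subspace of $E^{\mathbb N}$, so $\Orb$ is Polish. For a probability measure $\sigma$ on $\Orb$, let $\sigma_t$ be the law of $x(t)$. These marginals determine $\sigma$, since $x(t)$ determines the orbit after time $t$.

The proof below conditions on the remote past, as in \cite{Dyn78,RMR15}. Discrete time analogues are due to Hirayama and Yano \cite{HY09} for compact groups, and to Raja \cite{Raj13} for a fixed linear map in finite dimensions.

\begin{theorem}\label{thm:structure}
Suppose that an evolution system of measures exists. Then there is one, $\nu^0$, with $\nu^0_t\in\omega_t$ for all $t$. The map
\[
\sigma\longmapsto(\nu^0_t*\sigma_t)_{t\in\R}
\]
is an affine bijection from the probability measures on $\Orb$ onto the evolution systems of measures. In particular, the extremal systems are the families $(\nu^0_t*\delta_{x(t)})_t$ with $x\in\Orb$, and uniqueness holds if and only if $\Orb=\{0\}$.
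\end{theorem}

\begin{proof}
Let $\nu$ be any evolution system. Let $(X_k)_{k\in\mathbb Z}$ be the Markov chain with marginals $\nu_k$ and transition kernels \eqref{eq:mehler}. For $-n\le k$, the conditional law of $X_k$ given $(X_j)_{j\le-n}$ is $P_{k,-n}\delta_{X_{-n}}$. Apply the reverse martingale theorem to a countable convergence determining family of bounded continuous functions. It shows that, almost surely, these laws converge weakly for every $k$, to the conditional law of $X_k$ given the tail field at $-\infty$. Applying $P_{t,k}$, we find that almost surely
\begin{equation}\label{eq:N}
\mu_{t,-n}*\delta_{U(t,-n)X_{-n}}\Rightarrow N_t\quad\text{for all }t\in\R .
\end{equation}
The random family $N$ is an evolution system, and $N_t\in\omega_t$. By bounded convergence, the mean of $N_t$ is $\nu_t$.

Fixing one sample point for one system, we obtain vectors $y_n$ and an evolution system $\nu^0$ with $\nu^0_t\in\omega_t$ and
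\begin{equation}\label{eq:nu0}
\mu_{t,-n}*\delta_{U(t,-n)y_n}\Rightarrow\nu_t^0\quad\text{for all }t.
\end{equation}
Now let $\nu$ be arbitrary again. By \eqref{eq:N}, \eqref{eq:nu0} and Lemma \ref{lem:classes}(1), almost surely the limit $Z(t)=\lim_nU(t,-n)(X_{-n}-y_n)$ exists for all $t$, and $N_t=\nu^0_t*\delta_{Z(t)}$. Clearly $Z$ is a random element of $\Orb$. If $\sigma$ is its law, then taking means gives $\nu_t=\nu^0_t*\sigma_t$.

Conversely, for any $\sigma$ we have $\sigma_t=U(t,s)\sigma_s$, so $\nu_t=\nu^0_t*\sigma_t$ is an evolution system. To recover $\sigma$ from $\nu$, write
\[
\nu_t^0=\bigl(\mu_{t,-n}*\delta_{U(t,-n)y_n}\bigr)*U(t,-n)\bigl(\nu^0_{-n}*\delta_{-y_n}\bigr).
\]
By \eqref{eq:nu0} and Lemma \ref{lem:classes}(1), the second factor tends to $\delta_0$. Therefore $U(t,-n)(\nu_{-n}*\delta_{-y_n})\Rightarrow\sigma_t$, which proves injectivity. The last statements follow because the extremal probability measures on $\Orb$ are the Dirac measures.
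\end{proof}

\subsection{Existence}

It remains to decide whether (S) is sufficient. The answer depends on the following property of the evolution family.
\begin{description}
\item[(ML)] For every $t$, the closed subspace $\overline{U(t,s)E}$ is independent of $s$ for all sufficiently negative $s$.
\end{description}
It holds if all $U(t,s)$ have dense range, and it holds for nilpotent semigroups. It fails for the right shift on $L^2(0,\infty)$. This is the Mittag-Leffler condition from Palamodov's theory of projective limits \cite[Section 3.2]{Wen03}, and the following proof adapts the usual argument of that theory.

\begin{theorem}\label{thm:existence}
The following properties of $U$ are equivalent.
\begin{enumerate}
\item Condition {\rm(ML)} holds.
\item Every solution satisfying {\rm(S)} has an evolution system of measures.
\item For every continuous $g\colon\R\to E$, the solution $(\delta_{c_{t,s}})$ with $c_{t,s}=\int_s^tU(t,r)g(r)\,dr$ has an evolution system of measures.
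\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), and let $\mu$ satisfy (S). Choose $t_0>t_1>\cdots\to-\infty$ with
\[
\overline{U(t_{n-1},t_n)E}=\overline{U(t_{n-1},t_{n+1})E},\quad n\ge1.
\]
We construct $\eta_n\in\omega_{t_n}$ inductively, starting from any $\eta_1$. Given $\eta_n$, pick $\eta\in\omega_{t_{n+1}}$. Then $P_{t_n,t_{n+1}}\eta=\eta_n*\delta_y$ for some $y$. For $z\in E$, the choice $\eta_{n+1}=\eta*\delta_{-z}$ gives
\[
P_{t_n,t_{n+1}}\eta_{n+1}=\eta_n*\delta_{v_n},\qquad v_n=y-U(t_n,t_{n+1})z.
\]
By the choice of the times, we can make $U(t_{n-1},t_n)v_n$ as small as we wish. We choose $z$ so that $|U(t_k,t_n)v_n|\le2^{-n}$ for all $k<n$. For $t\ge t_k$ and $n>k$ we then have
\[
P_{t,t_{n+1}}\eta_{n+1}=(P_{t,t_n}\eta_n)*\delta_{U(t,t_n)v_n},\qquad |U(t,t_n)v_n|\le\|U(t,t_k)\|\,2^{-n}.
\]
So $\nu_t=\lim_nP_{t,t_n}\eta_n$ exists for every $t$, and it is an evolution system. This proves (2).

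Deterministic solutions satisfy (S), so (2) implies (3).

Suppose finally that (ML) fails at $t$. Choose $t=t_0>t_1>\cdots\to-\infty$ such that the spaces $E_k=\overline{U(t,t_k)E}$ decrease strictly. For each $k$ there is $x$ with $U(t,r)x\notin E_{k+1}$ at $r=t_k$, and hence for some $r\in(t_{k+1},t_k)$. Multiplying $x$ by a narrow bump function at this $r$, we get a continuous $g_k$ with compact support in $(t_{k+1},t_k)$ and
\[
\int U(t,r)g_k(r)\,dr\notin E_{k+1}.
\]
Put $g=\sum_k\kappa_kg_k$, with the constants $\kappa_k$ chosen successively so that $\dist(c_{t,t_{k+1}},E_{k+1})\ge k$. For an evolution system, $\nu_t$ would be carried by $c_{t,t_{k+1}}+E_{k+1}$, and so by $\{|x|\ge k\}$, for every $k$. This is impossible, so (3) fails.
\end{proof}

\begin{cora}
Let $E$ be a Hilbert space, let $U$ satisfy {\rm(ML)}, and let $\mu_{t,s}=[a_{t,s},R_{t,s},m_{t,s}]$ be a solution. An evolution system of measures exists if and only if
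\begin{equation}\label{eq:H12}
\sup_{s\le t}\Bigl(\tr R_{t,s}+\int1\wedge|x|^2\,m_{t,s}(dx)\Bigr)<\infty\quad\text{for every }t.
\end{equation}
If $U$ does not satisfy {\rm(ML)}, this criterion fails for some solution satisfying \eqref{eq:OR}.
\end{cora}

\begin{proof}
Necessity is \cite[Theorem 4.10(1)]{OR10}. Under \eqref{eq:H12}, the monotone limits $R_{t,-\infty}$ and $m_{t,-\infty}$ are a Gaussian covariance and a L\'evy measure. Every $\mu_{t,s}$ is a factor of $[0,R_{t,-\infty},m_{t,-\infty}]$, so (S) holds. Both remaining claims now follow from Theorem \ref{thm:existence}.
\end{proof}

\begin{remark}
Condition \eqref{eq:H12} is the conjunction of the hypotheses (H1) and (H2) of \cite[Theorem 4.9]{OR10}. The third hypothesis of that theorem is the convergence of $a_{t,s}$ as $s\to-\infty$. For the question of existence, it can thus be dropped precisely for the evolution families satisfying (ML).
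\end{remark}

\end{document}
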